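\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\on}{\operatorname}
\newcommand{\GSp}{\on{GSp}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ker}{\on{Ker}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Bun}{\on{Bun}}
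\newcommand{\Bunb}{\overline{\Bun}}
\newcommand{\pr}{\on{pr}}
\newcommand{\act}{\on{act}}
\newcommand{\END}{{{\cal E}nd}}
\newcommand{\HOM}{{{\cal H}om}}
\renewcommand{\H}{{\on{H}}}
\newcommand{\iso}{\,\widetilde\to\,}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newenvironment{Prf}{\par\noindent{\it Proof }}{\hfill$\square$\par}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step {#1}}.}

\begin{document}

\title{A short proof of geometric multiplicity one\\ for Bessel models of $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lysenko computed the action of Hecke functors on the basic Bessel sheaf for $\GSp_4$, and so obtained a geometric form of multiplicity one for Bessel models. We give a short proof of his theorem, which treats the split and nonsplit cases together. Apart from the formalism of perverse sheaves, it uses only the Mirkovi\'c--Vilonen dimension bound. The main step is to move the Bessel character by a Borel subgroup of the Siegel Levi.
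\end{abstract}

\medskip
\centerline{\scshape 0. Introduction}

\medskip\noindent
0.1 This paper is about unramified Bessel models of $G=\GSp_4$ and their geometric counterpart. We begin with the classical picture. Let $F$ be a local function field of odd characteristic, $\cO$ its ring of integers, and $\tilde F$ a split or ramified quadratic \'etale $F$-algebra. The characters of the unipotent radical $U(F)$ of the Siegel parabolic correspond to binary quadratic forms. The norm form of $\tilde F$ thus gives a character of $U(F)$. Together with an unramified character of $\tilde F^*$ it defines a character $\tau$ of the Bessel subgroup $R(F)=\tilde F^*U(F)$.

Consider the functions on $G(F)/G(\cO)$ that transform under $R(F)$ by $\tau$ and have compact support modulo $R(F)$. Multiplicity one says here that they form a free module of rank one over the spherical Hecke algebra with the matching central character. Uniqueness of Bessel models goes back to Novodvorsky and Piatetski-Shapiro \cite{NP}. An explicit formula for the spherical Bessel functions is given in \cite{BFF}.

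\medskip\noindent
0.2 In \cite{Ly} Lysenko lifted this statement to sheaves. He attached to a double cover of a curve an ind-algebraic stack with perverse sheaves $\cB^\mu$ on it. His main result, restated below as Theorem~\ref{Th_main}, is that the Hecke functor of a dominant coweight $\lambda$ takes $\cB^0$ to the corresponding sheaf $\cB^{i(\lambda)}$, up to an explicit line. The Whittaker analogue is due to Frenkel, Gaitsgory and Vilonen \cite{FGV} (see also \cite{NgP}), and the Waldspurger analogue is in \cite{Ly2}. We know of no proof of the Bessel case other than the original one.

We keep the outline of \cite{FGV} and \cite{Ly}: show that $\cB^0$ is clean, bound the stalks of its Hecke transform, and conclude by Verdier duality. The difficulty lies in the stalk bound. One must estimate the dimension of a fibre of the Hecke correspondence, and show that the Bessel character is nonconstant on each component of the critical dimension. In (\cite{Ly}, 2.9--2.11) each of these steps is carried out twice, for the split and the nonsplit case. The first uses normal forms of the $R(F)$-orbits and the parabolic dimension theorem of \cite{BG}. The second uses explicit equations of the fibre and a further dimension count.

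\medskip\noindent
0.3 Two observations replace these calculations. First, the dimension estimate follows from the Mirkovi\'c--Vilonen bound by comparing the orders of one quadratic form on two lattices (Proposition~\ref{Pp_dim}). Secondly, each critical component lies in $U(F)/U(\cO)$ and is stable under the $\cO$-points of a Borel subgroup of the Siegel Levi. This group does not preserve the Bessel character. On the contrary, the translates of the character have no common zero except the origin. So a component on which the character vanishes is a point (Lemma~\ref{Lm_van}). The discriminant of the form enters neither argument, which is why there are no cases to separate.

Some ingredients are borrowed. The proof of cleanness is a direct version of the argument of (\cite{FGV}, Sect.~6.2). The remark that a connected group preserves irreducible components is applied to the maximal torus in the proof of (\cite{FGV}, Proposition~7.1.7). The decomposition of the fibre according to a rank two lattice, and the scaling action of $\cO^*$, appear in \cite{Ly}.

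Sect.~1 recalls the objects and proves cleanness, and Sect.~2 proves the theorem. Only definitions are quoted from \cite{Ly}. The equivariant category constructed there does not enter the statement of the theorem, and we do not use it.

\bigskip\bigskip
\centerline{\scshape 1. Compactification and Bessel sheaves}

\medskip\noindent
1.1 {\scshape Notation} \ We work over an algebraically closed field $k$ of characteristic $p>2$, with $\Qlb$-sheaves, $\ell\ne p$. Functors are derived, and $K\{n\}$ means $K[n](\frac n2)$. Let $\cL_\psi$ be the Artin--Schreier sheaf on $\A^1$ of a nontrivial character $\psi$ of $\mathbb F_p$.

Let $X$ be a connected smooth projective curve with canonical bundle $\Omega$. Fix $x\in X$, with completed local ring $\cO_x=k[[t]]\subset F_x=k((t))$. Let $\pi:\tilde X\to X$ be a double cover with $\tilde X$ smooth. Its branch divisor $D_\pi$ is reduced, and $\pi_*\cO_{\tilde X}=\cO_X\oplus\cE$ with $\cE^2=\cO_X(-D_\pi)$. In local formulas at $x$ we trivialize $\cE$ and $\Omega$.

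Let $\tilde E$ be a local system of rank one on $\tilde X$, and $A\tilde E$ the associated automorphic local system on the Picard stack $\Pic\tilde X$. Put
$$
\cN=\left\{\begin{array}{ll}
\tilde E_{\tilde x}^{\otimes2}, & \pi^*x=2\tilde x\ \ \mbox{(nonsplit case)},\\[2pt]
\tilde E_{\tilde x_1}\otimes\tilde E_{\tilde x_2}, & \pi^*x=\tilde x_1+\tilde x_2,\ \tilde x_1\ne\tilde x_2\ \ \mbox{(split case)}.
\end{array}\right.
$$
The pull-back of $A\tilde E$ by $B\mapsto B(\pi^*x)$ is canonically $A\tilde E\otimes\cN$.

\medskip\noindent
1.2 {\scshape The group $G$} \ Let $G=\GSp_4$. In a symplectic basis $e_1,\dots,e_4$ the vector $e_j$ is paired with $e_{j+2}$. Let $N$ be the unipotent radical of the stabilizer of the flag $ke_1\subset ke_1\oplus ke_2$. The coweight lattice $\Lambda$ consists of the $\lambda\in\ZZ^4$ with $\lambda_1+\lambda_3=\lambda_2+\lambda_4$, and we call this number $|\lambda|$. The dominant cone $\Lambda^+$ is given by $\lambda_1\ge\lambda_2\ge\lambda_4$. As usual, $2\check\rho$ is the sum of the positive roots and $w_0$ the longest Weyl element. Put
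$$
i(\lambda)=(\lambda_2-\lambda_3,\ \lambda_1-\lambda_2),\qquad \omega=(1,1,1,1).
$$
A coweight $\lambda$ is determined by $i(\lambda)$ and $|\lambda|$.

Let $\Lambda_\cB$ be the set of $\mu=(a_1,a_2)\in\ZZ^2$ with $a_2\ge0$. Its subset $\Lambda^+_\cB=i(\Lambda^+)$ is given by $a_1\ge a_2$. Write $\mu\le\mu'$ if $a_1\le a'_1$ and $a_1+a_2\le a'_1+a'_2$. The function $d(\mu)=3a_1+a_2$ is strictly increasing for this order, and $d(i(\lambda))=\<\lambda,2\check\rho\>$.

In the affine Grassmannian $\Gr=G(F_x)/G(\cO_x)$ let $\Gr^\lambda$ be the $G(\cO_x)$-orbit of $t^\lambda$, and $S^\nu$ the $N(F_x)$-orbit of $t^\nu$. For $\lambda\in\Lambda^+$ let $\cA_\lambda$ be the intersection cohomology sheaf of the closure of $\Gr^\lambda$. We use the bound of (\cite{MV}, Theorem~3.2):
\begin{equation}\label{MV}
\dim(S^\nu\cap\Gr^\lambda)\le\<\lambda+\nu,\check\rho\>\qquad(\lambda\in\Lambda^+,\ \nu\in\Lambda).
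\end{equation}
For a reference in characteristic $p$, see (\cite{NgP}, Th\'eor\`eme~3.1). It places $\on{R\Gamma}_c(S^\nu,\cA_\lambda)$ in degree $\<\nu,2\check\rho\>$, which gives (\ref{MV}) by induction on $\lambda$.

\medskip\noindent
1.3 {\scshape The stack $\cY$} \ A $G$-bundle is a rank 4 bundle $\cM$ with a symplectic form taking values in a line bundle $C$. It has an associated orthogonal bundle $W=\Ker(C^{-1}\otimes\wedge^2\cM\to\cO_X)$. Lagrangian subbundles $L\subset\cM$ correspond bijectively to isotropic line subbundles $W_1=C^{-1}\otimes\det L$ of $W$. One has $W_1^\perp/W_1=\END_0L$, the bundle of traceless endomorphisms, so $W_1\otimes\END_0L$ is a subbundle of $\wedge^2W$.

\begin{Def}[\cite{Ly}, 2.3.2] The ind-algebraic stack $\cY={}_{x,\infty}\Bunb_{R_\pi}$ classifies $G$-bundles $(\cM,C)$ on $X$ with maps
$$
\kappa_1:\Omega\otimes\cE\to W(\infty x),\qquad \kappa_2:\Omega(-D_\pi)\to\wedge^2W(\infty x)
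$$
of the following form on a dense open subset of $X$ (fibrewise dense, in families). The map $\kappa_1$ is an isomorphism onto the line $W_1$ of a lagrangian $L$. Further, $\kappa_2=\kappa_1\otimes\theta$, where $\theta:\cE\to\END_0L$ makes $L$ an invertible $\pi_*\cO_{\tilde X}$-module.
\end{Def}

The data $L$ and $\theta$ are determined by $\kappa_1,\kappa_2$. They extend, also in families, wherever both maps are regular and $\kappa_1$ does not vanish. For a $k$-point of $\cY$ we extend $L$ to a lagrangian subbundle over all of $X$, and then $\theta$ is meromorphic. Put
$$
\cU=C^{-1}\otimes\Sym^2L\subset\HOM(\cM/L,L).
$$
A section $u$ of $\cU$ gives an automorphism $1+u$ of the $G$-bundle which fixes $\kappa_1$ and $\kappa_2$. The lagrangian complements to $L$ form a $\cU$-torsor, and $\cM$ is the twist of $L\oplus(L^*\otimes C)$ by this torsor. Composing the norm form $ll'\mapsto l\wedge\theta l'$ with $\kappa_1^{-1}$, we get a meromorphic linear map
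$$
q:\cU\dashrightarrow\Omega.
$$

Given a $k$-point of $\cY$ and $z\in X$, let $a_1(z)$ and $a_2(z)$ be the pole orders of $\kappa_1$ and $\theta$ at $z$, a zero counting as a pole of negative order. By the definitions,
\begin{equation}\label{orders}
\kappa_2\ \mbox{has pole order}\ a_1(z)+a_2(z),\qquad q\ \mbox{has pole order}\ a_2(z)-a_1(z).
\end{equation}
The scalar $\theta^2$ has only simple zeros, so $a_2(z)\ge0$.

\medskip\noindent
1.4 For $\mu=(a_1,a_2)\in\Lambda_\cB$ let $\ov\cY_\mu\subset\cY$ be the closed substack where $\kappa_1$ and $\kappa_2$ take values in $W(a_1x)$ and $\wedge^2W((a_1+a_2)x)$. Let $\cY_\mu\subset\ov\cY_\mu$ be the open substack where these two maps vanish nowhere on $X$. In \cite{Ly} they are called ${}_{x,\mu}\Bunb_{R_\pi}$ and ${}_{x,\mu}\Bun_{R_\pi}$.

For a point of $\cY_\mu$ let $L_{ex}\supset L$ be the $\pi_*\cO_{\tilde X}$-module generated by $L$. The endomorphism $t^{a_2}\theta$ is traceless and nonzero at $x$, so it has a cyclic vector $e$. Over $\cO_x$ we then have
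\begin{equation}\label{cyclic}
L=\cO_x\,t^{a_2}\theta e\oplus\cO_x\,e,\qquad L_{ex}=\cO_x\,\theta e\oplus\cO_x\,e.
\end{equation}
In particular $L_{ex}=\pi_*B$ for a line bundle $B$ on $\tilde X$. The same holds in families, locally on the base.

\begin{Lm}\label{Lm_dim} The stack $\cY_\mu$ is smooth of pure dimension $\dim\cY_0+d(\mu)$.
\end{Lm}
\begin{Prf}
Given $B$, by (\ref{cyclic}) the choice of $L$ is that of a line in the free $\cO_x/t^{a_2}$-module $L_{ex}/t^{a_2}L_{ex}$ which generates it under $\theta$. Such lines form a smooth variety of dimension $a_2$. Next, $\kappa_1$ identifies $C$ with $\Omega^{-1}\otimes\cE^{-1}\otimes(\det L)(a_1x)$. The remaining datum is a torsor under $\cU\iso\Omega\otimes\cE(-a_1x)\otimes\END_0L$. It contributes a smooth morphism of relative dimension $-\chi(\cU)=3a_1-3\chi(\Omega\otimes\cE)$.
\end{Prf}

\medskip\noindent
1.5 {\scshape Bessel sheaves} \ Let $\mu\in\Lambda^+_\cB$. By (\ref{orders}), $q$ is regular for points of $\cY_\mu$. Applying it to the class of the $\cU$-torsor gives a function $\epsilon:\cY_\mu\to\H^1(X,\Omega)=\A^1$. Let $\cL_\mu$ be the pull-back of $\cL_\psi\boxtimes A\tilde E$ by $(\epsilon,B):\cY_\mu\to\A^1\times\Pic\tilde X$.

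\begin{Def}[\cite{Ly}, 2.6] The sheaf $\cB^\mu$ is the intermediate extension of $\cL_\mu\{\dim\cY_\mu\}$ to $\ov\cY_\mu$.
\end{Def}

Let $\eta$ be a point of $\ov\cY_0$, and let $y\in X$ satisfy $\kappa_1(y)\ne0$. For a polar part $u\in\cU(\infty y)/\cU$ define $u\eta\in\ov\cY_0$ by replacing $\cM$ with $(1+u)\cM$ near $y$, and leaving it unchanged on $X-y$. This operation preserves $L$, $C$ and $\theta$, and adds the \v Cech class of $u$ to the class of the torsor. So $u\eta\in\cY_0$ if and only if $\eta\in\cY_0$, and in that case
\begin{equation}\label{reglue}
B(u\eta)=B(\eta),\qquad\epsilon(u\eta)=\epsilon(\eta)+\Res_yq(u).
\end{equation}
This too holds in families. (The sign convention in (\ref{reglue}) is immaterial, as is a constant factor in the normalization of $q$.)

\begin{Lm}\label{Lm_clean} The sheaf $\cB^0$ is the extension by zero of $\cL_0\{\dim\cY_0\}$.
\end{Lm}
\begin{Prf}
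Let $\cG$ be the $*$-extension of $\cL_0$ to $\ov\cY_0$, and let $\eta$ be a $k$-point of $\ov\cY_0-\cY_0$. It suffices to show that $\cG_\eta=0$.

We have $a_1(z)\le0\le a_2(z)$ for every $z$, and for some $z$ these numbers are not both zero. By (\ref{orders}), $q$ has a pole at that $z$. Pick $y\ne z$ with $\kappa_1(y)\ne0$. Since $X-y$ is affine, there is $u\in\H^0(X-y,\cU)$ such that $q(u)$ has residue $-1$ at $z$ and is regular elsewhere on $X-y$. By the residue theorem $\Res_yq(u)=1$. Let $r$ be the pole order of $u$ at $y$.

Over the open substack $\kappa_1(y)\ne0$ of $\ov\cY_0$ consider the vector bundle $\cV$ with fibre $\cU(ry)/\cU$, and its projection $\pr$. The map $\act(\xi,v)=v\xi$ is smooth, because it is the composition of $\pr$ with the automorphism $(\xi,v)\mapsto(v\xi,v)$ of $\cV$. By (\ref{reglue}) and smooth base change,
$$
\act^*\cG\iso\pr^*\cG\otimes(\Res_yq)^*\cL_\psi.
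$$
Restrict this to the line $c\mapsto(\eta,cu)$, $c\in\A^1$. On this line $\act$ is constant, since the automorphism $1+cu$ of $\cM|_{X-y}$ extends to an isomorphism $\eta\iso(cu)\eta$. Thus the constant complex $\cG_\eta$ on $\A^1$ is isomorphic to $\cG_\eta\otimes\cL_\psi$. Hence $\cG_\eta=0$.
\end{Prf}

\bigskip\bigskip
\centerline{\scshape 2. Hecke action}

\medskip\noindent
2.1 Let $\cH$ be the stack of pairs $(\eta,\eta')$ of points of $\cY$ identified over $X-x$. Put $\gp(\eta,\eta')=\eta$ and $\gq(\eta,\eta')=\eta'$. Objects attached to $\eta'$ carry a prime. The pair has {\it position} $\lambda\in\Lambda^+$ if $\cM=t^\lambda\cM'$ in some symplectic basis of $\cM'$ over $\cO_x$. In that case $C=t^{|\lambda|}C'$.

The map $\gq$ is a fibration with fibre $\Gr$ and structure group $G(\cO_x)$. So $\cA_\lambda$ defines a complex $\tilde\cA_\lambda$ on $\cH$ which restricts to $\cA_\lambda$ on the fibres. The Hecke functor is
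$$
\H(\cA_\lambda,K)=\gp_!(\gq^*K\otimes\tilde\cA_\lambda).
$$
It commutes with Verdier duality, because $\cA_\lambda$ is self-dual and $\gp$ is proper on the support of $\tilde\cA_\lambda$.

\begin{Th}[\cite{Ly}, Theorem 1]\label{Th_main} There are canonical isomorphisms

\smallskip\noindent
1) $\H(\cA_\lambda,\cB^0)\iso\cB^{i(\lambda)}\otimes\cN^{\otimes\lambda_2}$ for $\lambda\in\Lambda^+$;

\smallskip\noindent
2) $\H(\cA_\omega,\cB^\mu)\iso\cB^\mu\otimes\cN$ for $\mu\in\Lambda^+_\cB$.
\end{Th}

In \cite{Ly} the exponent is written as $\<\lambda,\check\nu\>$ with $\check\nu=\frac12w_0(\check\omega_0-\check\beta_{22})$. It equals $\lambda_2$, since $\<\lambda,\check\omega_0-\check\beta_{22}\>=2\lambda_4$ and $w_0$ exchanges $\lambda_2$ with $\lambda_4$.

\medskip\noindent
2.2 Fix $\lambda\in\Lambda^+$, any $\mu=(a_1,a_2)\in\Lambda_\cB$, and a $k$-point $\eta$ of $\cY_\mu$. Let $\Phi^\lambda_\eta\subset\gp^{-1}(\eta)$ be the reduced scheme of pairs of position $\lambda$ with $\eta'\in\cY_0$. Put
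$$
m=\<\lambda,2\check\rho\>-d(\mu).
$$

\begin{Pp}\label{Pp_dim} One has $2\dim\Phi^\lambda_\eta\le m$. In particular, $\Phi^\lambda_\eta$ is empty if $m<0$. If $m=0$, it has at most one point.
\end{Pp}
\begin{Prf}
We regard all bundles as lattices over $\cO_x$.

\Step 1 On $\Phi^\lambda_\eta$ the lattice $C'=t^{-|\lambda|}C$ is constant. The lattice $L'\subset L\otimes F_x$ is $\theta$-stable, so it has the form $\pi_*(B(D))$ for a divisor $D$ supported on $\pi^{-1}(x)$. Only finitely many such lattices lie in a bounded part of the affine Grassmannian of $\GL_2$. Hence $\Phi^\lambda_\eta$ is the disjoint union of the fibres of the morphism $\eta'\mapsto L'$. Fix an $L'$ whose fibre is nonempty.

Choose a splitting $\cM=L\oplus(L^*\otimes C)$ and put $\cM_0=L'\oplus(L'^*\otimes C')$. This lattice defines a point $\eta_0\in\cY_0$. The symplectic lattices with the given $L'$ and $C'$ are parametrized by $u\in(\cU'\otimes F_x)/\cU'$, via $u\mapsto(1+u)\cM_0$, and all of them define points of $\cY_0$. So our fibre is
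$$
Y=\{u\in(\cU'\otimes F_x)/\cU'\ \mid\ (\cM,(1+u)\cM_0)\ \mbox{has position}\ \lambda\}.
$$
By (\ref{reglue}), the restriction of $\gq^*\cL_0$ to $Y$ is isomorphic to $f^*\cL_\psi$, where $f(u)=\Res_xq(u)$.

Choose a generator of $C'$, and a basis $e_1,e_2$ of $L'$ such that
$$
L=\cO_xt^{\nu_1}e_1\oplus\cO_xt^{\nu_2}e_2,\qquad n:=\nu_1-\nu_2\ge0.
$$
In the resulting symplectic basis of $\cM_0$ we have $\cM=t^\nu\cM_0$, where $\nu\in\Lambda$ and $|\nu|=|\lambda|$. Since $W_1=t^{a_1}W'_1$, we get $i(\nu)=(a_1,n)$.

Let $\Gamma\subset\Aut(L')\times\Aut(C')$ be the stabilizer of the line $\cO_xe_2$. This is a connected group, and it preserves $C$ and $L=t^{\nu_2}(\cO_xe_2+t^nL')$. Acting on $\cM\otimes F_x$ by similitudes through the splitting, it fixes both $\cM$ and $\cM_0$. Therefore its linear action on $(\cU'\otimes F_x)/\cU'$ preserves $Y$. The factor $\Aut(C')=\cO_x^*$ acts by scalars.

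\Step 2 Put $q_{rs}=q(e_re_s)$. Since $\eta_0\in\cY_0$, these elements lie in $\cO_x$ and one of them is a unit. The lattice $\cU$ has the basis
\begin{equation}\label{basis}
t^{a_1+n}e_1^2,\qquad t^{a_1}e_1e_2,\qquad t^{a_1-n}e_2^2,
\end{equation}
and $q(\cU)=t^{a_1-a_2}\cO_x$ by (\ref{orders}). It follows that
\begin{equation}\label{key}
n\ge a_2,\qquad\mbox{and}\quad q_{22}\in\cO_x^*\ \ \mbox{if}\ \ n=a_2.
\end{equation}
(If $n=0$, every basis of $L'$ is allowed in Step~1, and we choose one with $q_{22}\in\cO_x^*$.)

Take $\cM$, with the basis $t^{\nu_j}e_j$, as the origin of $\Gr$. Then $Y\subset S^{-\nu}\cap\Gr^{-w_0\lambda}$, and (\ref{MV}) gives
\begin{equation}\label{bound}
2\dim Y\le\<\lambda-\nu,2\check\rho\>=m-(n-a_2)\le m.
\end{equation}

\Step 3 Let $m=0$. By (\ref{bound}), $n=a_2$ and $Y$ is finite. Being stable under scalars, $Y$ equals $\{0\}$. It remains to see that $L'$ is unique. The coweight $\nu$ is determined by $i(\nu)=\mu$ and $|\nu|=|\lambda|$. As $q_{22}$ is a unit, $e_2$ and $\theta e_2$ form a basis of $L'$. So $t^{\nu_2}e_2\in L\subset t^{\nu_2}L'$ implies $L'=t^{-\nu_2}L_{ex}$.
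\end{Prf}

\medskip\noindent
2.3 The group $\Gamma$ also takes care of the cohomology in the critical degree.

\begin{Lm}\label{Lm_van} If $m>0$ then $\H^m_c(\Phi^\lambda_\eta,\gq^*\cL_0)=0$.
\end{Lm}
\begin{Prf}
Keep the notation of the previous proof. Let $Z$ be a connected component of the smooth locus of some $Y$, with $2\dim Z=m$. By (\ref{bound}) and Poincar\'e duality, it suffices to show that $f^*\cL_\psi$ is nontrivial on every such $Z$. By (\ref{bound}) and (\ref{key}), $q_{22}$ is a unit. Since $\Gamma$ is connected, it preserves $Z$.

Suppose that $f$ vanishes on $Z$. Let $u=u_{11}e_1^2+u_{12}e_1e_2+u_{22}e_2^2$, with $u_{rs}\in F_x$, represent a point of $Z$. Then $\Res_x(h\,q(gu))=0$ for all $h\in\cO_x^*$ and $g\in\Gamma$, so $q(gu)\in\cO_x$ for all $g\in\Gamma$. Take
$$
g:\quad e_1\mapsto e_1+ce_2,\qquad e_2\mapsto be_2\qquad(b\in k^*,\ c\in k),
$$
acting trivially on $C'$. Then $q(gu)$ is a polynomial in $b,c$ whose part of degree two is
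$$
q_{22}\,(u_{11}c^2+u_{12}bc+u_{22}b^2).
$$
Its coefficients must lie in $\cO_x$, so $u\in\cU'$. Thus $Z=\{0\}$, which contradicts $m>0$.

So $f(u)\ne0$ for some $u\in Z$. The punctured line $k^*u$ lies in $Z$, and $f$ is a nonzero linear function on it. Hence $f^*\cL_\psi$ is nontrivial on this line, and therefore on $Z$.
\end{Prf}

\medskip\noindent
2.4 {\it Proof of Theorem~\ref{Th_main}}

\medskip\noindent
2) The functor $\H(\cA_\omega,\cdot)$ is the pull-back by the automorphism $(\cM,C)\mapsto(\cM(x),C(2x))$ of $\cY$. This automorphism preserves $\ov\cY_\mu$, $\cY_\mu$ and $\epsilon$, and replaces $B$ with $B(\pi^*x)$. It therefore pulls $\cL_\mu$ back to $\cL_\mu\otimes\cN$. Pass to intermediate extensions.

\medskip\noindent
1) Put $K=\H(\cA_\lambda,\cB^0)$ and $i(\lambda)=(a_1,a_2)$. Let $\cZ\subset\cH$ be the stack of pairs of position $\le\lambda$ with $\eta'\in\cY_0$, and let $\gp_\cZ$ be the restriction of $\gp$ to it. By Lemma~\ref{Lm_clean},
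\begin{equation}\label{K}
K=(\gp_\cZ)_!(\gq^*\cL_0\otimes\tilde\cA_\lambda)\{\dim\cY_0\}.
\end{equation}
The fibre of $\gp_\cZ$ over $\eta$ is stratified by the $\Phi^{\lambda'}_\eta$ with $\lambda'\in\Lambda^+$, $\lambda'\le\lambda$.

The weights of $\lambda$ on $W$ are $\pm a_1,\pm a_2,0$. So on $\cZ$ we have $W'\subset W(a_1x)$ and $\wedge^2W'\subset\wedge^2W((a_1+a_2)x)$. Moreover, $\kappa_1$ and $\kappa_2$ have no zeros on $X-x$. Hence $K$ is a complex on $\ov\cY_{i(\lambda)}$, and its stalks vanish outside the locally finite union of the $\cY_\mu$ with $\mu\le i(\lambda)$.

\Step 1 We compute $K$ on the open substack $\cY_{i(\lambda)}$. For a point $\eta$ of it, over any base, put
$$
L'=L_{ex}(\lambda_2x),\qquad C'=C(|\lambda|x).
$$
With $e$ as in (\ref{cyclic}), the vectors $e_1=t^{-\lambda_2}\theta e$ and $e_2=t^{-\lambda_2}e$ form a basis of $L'$ at $x$, and $t^{\lambda_1}e_1,t^{\lambda_2}e_2$ form a basis of $L$. So $\cU$ has the basis (\ref{basis}) with $n=a_2\le a_1$, whence $\cU\subset\cU'$. Pushing the $\cU$-torsor of $\eta$ forward to $\cU'$, we obtain a point $\eta'\in\cY_0$ which agrees with $\eta$ on $X-x$. A trivialization of the torsor at $x$ shows that $(\eta,\eta')$ has position $\lambda$. By construction,
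\begin{equation}\label{section}
\epsilon(\eta')=\epsilon(\eta),\qquad B'=B(\lambda_2\,\pi^*x).
\end{equation}

We have defined a section $\sigma$ of $\gp_\cZ$ over $\cY_{i(\lambda)}$. It is a closed immersion, as $\gp_\cZ$ is representable and separated. It is also surjective, by Proposition~\ref{Pp_dim}: here $m=0$ for $\lambda$, and $m<0$ for every $\lambda'<\lambda$. So over $\cY_{i(\lambda)}$ we have $(\gp_\cZ)_!=\sigma^*$. Since $\sigma^*\tilde\cA_\lambda=\Qlb\{\<\lambda,2\check\rho\>\}$, formulas (\ref{K}), (\ref{section}) and Lemma~\ref{Lm_dim} give a canonical isomorphism
\begin{equation}\label{open}
K|_{\cY_{i(\lambda)}}\iso\cL_{i(\lambda)}\{\dim\cY_{i(\lambda)}\}\otimes\cN^{\otimes\lambda_2}.
\end{equation}

\Step 2 Let $\eta$ be a $k$-point of $\cY_\mu$ with $\mu<i(\lambda)$. On $\Phi^{\lambda'}_\eta$ the complex $\tilde\cA_\lambda$ lies in degrees $\le-\<\lambda',2\check\rho\>$. By Proposition~\ref{Pp_dim}, this stratum contributes to the stalk $K_\eta$ in degrees at most
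$$
\bigl(\<\lambda',2\check\rho\>-d(\mu)\bigr)-\<\lambda',2\check\rho\>-\dim\cY_0=-\dim\cY_\mu.
$$
This degree is never reached. For $\lambda'<\lambda$ the bound on $\tilde\cA_\lambda$ is strict. For $\lambda'=\lambda$ the complex $\tilde\cA_\lambda$ is a shifted constant sheaf on the stratum, and Lemma~\ref{Lm_van} applies because $m=d(i(\lambda))-d(\mu)>0$.

Thus the $*$-restriction of $K$ to $\ov\cY_{i(\lambda)}-\cY_{i(\lambda)}$ lies in perverse degrees $<0$. The same is true of $\DD K$, which is the complex $K$ formed with $\psi^{-1}$ and $\tilde E^*$. These two conditions characterize the intermediate extension (\cite{BBD}, 1.4.24). So (\ref{open}) extends uniquely to an isomorphism $K\iso\cB^{i(\lambda)}\otimes\cN^{\otimes\lambda_2}$. \hfill$\square$

\medskip\noindent
2.5 As noted in \cite{Ly}, the theorem determines the Hecke action on all the sheaves $\cB^\mu$. Let $V^\lambda$ be the irreducible representation of the dual group $\check G$ with highest weight $\lambda$.

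\begin{Cor} For $\lambda,\lambda'\in\Lambda^+$ one has
$$
\H(\cA_\lambda,\cB^{i(\lambda')})\iso\bigoplus_{\nu\in\Lambda^+}\Hom_{\check G}(V^\nu,V^\lambda\otimes V^{\lambda'})\otimes\cB^{i(\nu)}\otimes\cN^{\otimes(\nu_2-\lambda'_2)}.
$$
In particular, this complex is perverse.
\end{Cor}
\begin{Prf}
We have $\H(\cA_\lambda,\H(\cA_{\lambda'},\cB^0))\iso\H(\cA_\lambda\ast\cA_{\lambda'},\cB^0)$. Decompose the convolution by the Satake equivalence \cite{MV}, and apply Theorem~\ref{Th_main} to both sides.
\end{Prf}

\medskip
The geometric Casselman--Shalika formula and the freeness statement of 0.1 are deduced from Theorem~\ref{Th_main} in (\cite{Ly}, 2.13--2.14).

\end{document}
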